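\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheoremstyle{colon}{}{}{}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\H}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{{\sf K}}
\newcommand{\6}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\epf}{\ \rule{4pt}{4pt}\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Positivity of the anticanonical bundle\\[3mm]
of a compact HKT-manifold}
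\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $M$ be a compact HKT-manifold of quaternionic dimension $n$, and $\K$
its canonical bundle, considered as a real line bundle with the Obata
connection. We prove that $\K^{1/n}$ has a positive, possibly singular,
section which is plurisuperharmonic in the quaternionic sense. The exponent
$1/n$ is optimal. Thus the first Chern class of an HKT-manifold, unlike that
of a K\"ahler manifold, always has a sign. We deduce a dichotomy: either the
Obata holonomy of $M$ lies in $SL(n,\H)$, or every quaternionic Hermitian
metric on $M$ is conformal to one of positive Chern scalar curvature.
In particular, a compact HKT-manifold carries a balanced quaternionic
Hermitian metric if and only if its holonomy lies in $SL(n,\H)$.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{HKT-manifolds and K\"ahler manifolds}

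A {\bf hypercomplex manifold} is a manifold $M$ of real dimension $4n$ with
three complex structures $I,J,K$ satisfying the quaternionic relations. All
our manifolds are connected. There is exactly one torsion-free connection
$\nabla$ preserving $I,J,K$, the {\bf Obata connection} (\cite{Ob}).
A metric $g$ which is Hermitian for $I,J,K$ is called {\bf quaternionic
Hermitian}. It is determined by the $(2,0)$-form
$\Omega=\frac12(\omega_J+\sqrt{-1}\,\omega_K)$ on $(M,I)$, and it is
{\bf HKT} if $\6\Omega=0$ (\cite{HP}, \cite{GP}).

Verbitsky (\cite{V1}) showed that $\Omega$, $\6$ and the twisted differential
$\6_J$ obey the same identities as $\omega$, $d$, $d^c$ on a K\"ahler manifold.
The canonical bundle $\K$ is the place where this analogy needs a correction:
a $(2n,0)$-form is not a density, and the Hodge theory of \cite{V1} lives on
$\K^{1/2}$. When $\K$ has a non-zero parallel section, $M$ is called an
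{\bf $SL(n,\H)$-manifold}.

The classification of K\"ahler manifolds starts from the sign of the canonical
bundle, and every sign occurs. One would like to know which signs occur in
HKT-geometry. Hyperk\"ahler manifolds and HKT-nilmanifolds have trivial $\K$.
Hopf manifolds and the compact Lie groups of \cite{J} behave as Fano manifolds
do. In this paper we show that the anticanonical bundle of {\it every} compact
HKT-manifold is non-negative, in a weak but quantitative sense.

\subsection{The $n$-th root of the canonical bundle}

The operator $J$ gives a real structure on $\Lambda^{2n,0}(M,I)$. From now on,
$\K$ denotes the real part. It is an oriented real line bundle with connection,
so $\K^t$ is defined for all $t\in\R$. The operator $\6\6_J$, which is the
quaternionic Hessian (\cite{AV1}), acts on sections of $\K^t$. An integrable
section $s$ is {\bf plurisuperharmonic} if $\6\6_Js\leq0$ in the sense of
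distributions. On $\H^n$, for smooth $s$, this means that $s$ is superharmonic
on all affine quaternionic lines.

\begin{theorem}\label{main}
Let $M$ be a compact HKT-manifold, $\dim_\H M=n$. Then $\K^{1/n}$ has a
plurisuperharmonic section
\[
s=w\cdot(\Omega^n)^{1/n},\qquad w\geq1,\qquad
w\in L^p(M)\ \text{ for all }1\leq p<\tfrac{2n}{2n-1}.
\]
\end{theorem}

\pf See Subsection \ref{limit}.\epf

The exponent $1/n$ cannot be increased, for any $n$, and in general $s$ cannot
be chosen smooth (Subsection \ref{hopf}).

\subsection{Scalar curvature and balanced metrics}

For a quaternionic Hermitian metric $g$, define a real 1-form $\theta_g$ by
$\nabla\Omega_g^n=\theta_g\otimes\Omega_g^n$. It is exact if and only if $M$ is
an $SL(n,\H)$-manifold. Let $\Scal_g$ be the Chern scalar curvature. The metric
is {\bf balanced} if $d\omega_I^{2n-1}=0$, and {\bf Gauduchon} if
$\6\bar\6\omega_I^{2n-1}=0$. On a compact manifold, each conformal class contains
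a Gauduchon metric (\cite{Ga}).

When $g$ itself is HKT, it is known that $\int\Scal_g=\int|\theta_g|^2$ (see
\cite{BS}, Section 2). This is why the constant of a compact HKT-Einstein metric
is non-negative (\cite{FG}). We obtain an inequality for all quaternionic
Hermitian Gauduchon metrics.

\begin{theorem}\label{degree}
Let $M$ be a compact hypercomplex manifold admitting an HKT-metric,
$\dim_\H M=n$, and $g$ any quaternionic Hermitian Gauduchon metric on $M$. Then
\[
\int_M\Scal_g\,\Vol_g\ \geq\ \frac1n\ \min_{f\in C^\infty(M)}
\int_M|\theta_g+df|^2\,\Vol_g .
\]
\end{theorem}

\begin{corollary}\label{dich}
For a compact hypercomplex manifold $M$ admitting an HKT-metric, the following
conditions are equivalent.
\begin{description}
\item[(i)] $M$ is an $SL(n,\H)$-manifold.
\item[(ii)] $M$ has a balanced quaternionic Hermitian metric.
\item[(iii)] $M$ has a quaternionic Hermitian Gauduchon metric with
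$\int_M\Scal_g\Vol_g\leq0$.
\end{description}
If they fail, every quaternionic Hermitian metric on $M$ is conformal to a metric
of positive Chern scalar curvature.
\end{corollary}

\pf Both statements are proven in Subsection \ref{scal}.\epf

The closest earlier result is due to Fusi and Gentili (\cite{FG}, Theorem 1.4).
They excluded balanced quaternionic Hermitian metrics under the {\it assumption}
that the first quaternionic Bott--Chern class is non-zero and has a smooth
semipositive representative. They applied this to strong HKT-manifolds, obtaining
a hypercomplex case of the Fino--Vezzoni conjecture. Corollary \ref{dich} requires
no assumption on the curvature or on the torsion. It also contains the theorem of
\cite{V2} that a compact HKT-manifold with holomorphically trivial canonical bundle
is an $SL(n,\H)$-manifold. Without an HKT-metric this implication is false
(\cite{AT}, Example 6.3), and hence so are Theorem \ref{degree} and
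Corollary \ref{dich}.

\subsection{Monge--Amp\`ere equations and positive currents}

In K\"ahler geometry, positive currents are produced by combining an inequality
between mixed volumes with Yau's theorem (\cite{DP}, \cite{Ch}, \cite{Po}; see also
\cite{To}). The quaternionic version of Yau's theorem was conjectured by Alesker and
Verbitsky (\cite{AV2}) and proven on hyperk\"ahler manifolds by Dinew and Sroka
(\cite{DS}). We do not prove this conjecture, and we do not use it.

Instead, we solve a Monge--Amp\`ere equation with a large zero order term {\it inside}
the determinant. This is possible on any compact hypercomplex manifold. Iterating the
solution operator, we get smooth approximate solutions of a degenerate equation in
which the zero order term varies slowly. The HKT-condition enters only through a mixed
volume inequality, which forces this term to be small.

Two of these ideas come from control theory: a large discount factor gives bounds on
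second derivatives (\cite{Kr}), and an ergodic problem can be solved by letting the
discount tend to zero (\cite{LPV}). The constant $1/n$ has a counterpart in affine
geometry, where the canonical barrier of an $n$-dimensional convex cone has parameter
$n$ (\cite{Hi}, \cite{Fo}).

\subsection{Contents}

\begin{itemize}
\item Section \ref{prelim} fixes the notation and contains only known material.
\item In Section \ref{mixed}, we prove the mixed volume inequality.
\item In Section \ref{MA}, we solve the auxiliary Monge--Amp\`ere equation.
\item In Section \ref{proof}, we combine the two and prove Theorem \ref{main}.
\item Section \ref{appl} contains the applications and the examples.
\end{itemize}

\section{Hypercomplex manifolds and their canonical bundles}\label{prelim}

Throughout the paper, $M$ is a compact hypercomplex manifold, $\dim_\H M=n$, and
$\Omega$ is the $(2,0)$-form of a fixed quaternionic Hermitian metric. Hodge types are
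taken with respect to $I$. For this section, see \cite{V1}, \cite{AV1}, \cite{FG}.

\subsection{Real $(2,0)$-forms}

A $(2,0)$-form $\eta$ is {\bf real} if $J\bar\eta=\eta$. Real $(2,0)$-forms correspond
to quaternionic Hermitian forms on $TM$, in the same way as $\Omega$ corresponds to the
metric. This gives a meaning to $\eta\geq0$, and to the $n$ eigenvalues of $\eta$
relative to $\Omega$. The smallest one is denoted by $\lmin(\eta)$. The product of the
eigenvalues is $\eta^n/\Omega^n$. A product of $n$ semipositive forms is a non-negative
multiple of $\Omega^n$. For $A>0$ we put $\tr_A\eta:=n\,\eta\wedge A^{n-1}/A^n$. The
function $A\mapsto\log(A^n/\Omega^n)$ is concave on the positive cone, and its
differential is $\tr_A$.

Let $\6_J:=J^{-1}\bar\6J$. For a real 1-form $\xi$, consider the $(1,0)$-forms
\[
\xi':=\xi^{1,0},\qquad \xi'':=J^{-1}\xi^{0,1},
\]
so that $(df)'=\6f$ and $(df)''=\6_Jf$. The sign of the action of $J$ on 1-forms is
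chosen in such a way that $\xi'\wedge\xi''\geq0$. Define a linear map $\Pi$ from
symmetric 2-tensors to real $(2,0)$-forms by $\Pi(\xi\otimes\xi)=\xi'\wedge\xi''$.
It is parallel and preserves semipositivity. The trace $\tr_\Omega\Pi(q)$ is half of the
Riemannian trace of $q$. The real part of $\xi'\wedge\zeta''$ is $\Pi(\xi\cdot\zeta)$,
where the dot denotes the symmetric product. Since $\nabla$ is torsion-free and preserves
$I$ and $J$, we have
\[
\6\6_Jf=\Pi(\nabla^2f).
\]

\subsection{The quaternionic Hessian on $\K^t$}

The form $\Omega^n$ trivializes $\K$. Write $\nabla\Omega^n=\theta\otimes\Omega^n$. The
form $\theta$ is real, and
\begin{equation}\label{theta}
\6\bar\Omega^n=\theta'\wedge\bar\Omega^n.
\end{equation}
The $(2,0)$-form $-\6\theta''=\6_J\theta'$ is real (\cite{V1}, Subsection 10.1). It
represents the first quaternionic Bott--Chern class of \cite{FG}.

\begin{definition}
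For a section $s=u\cdot(\Omega^n)^t$ of $\K^t$, put
\[
\6\6_Js:=\big((\6+t\theta')(\6_J+t\theta'')u\big)\cdot(\Omega^n)^t.
\]
\end{definition}

This expression depends only on the connection, and not on the trivialization. We need
it for $t=1/n$, and we write $-\6\6_Js=Pu\cdot(\Omega^n)^{1/n}$. Then $P$ is a linear
operator from functions to real $(2,0)$-forms:
\begin{equation}\label{P}
Pu=-\Pi\Big(\nabla^2u+\frac2n\,\theta\cdot du\Big)+u\,P(1).
\end{equation}
If $u>0$, put $a:=\theta+n\,d\log u$. Then $(\6_J+\frac1n\theta'')u=\frac un a''$, and
therefore
\begin{equation}\label{Plog}
\frac nu\,Pu=-\6a''-\frac1n\,a'\wedge a''.
\end{equation}

\section{A mixed volume inequality on HKT-manifolds}\label{mixed}

In this section, $\6\Omega=0$. Fix a constant $C_0>0$ such that
\[
\frac{n-1}4\,\theta'\wedge\theta''\leq C_0\,\Omega.
\]

\begin{proposition}\label{key}
Let $\varepsilon,\kappa>0$ satisfy $\varepsilon^2\geq4C_0\kappa$. Let $u>0$, $b$ and $k$
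be smooth functions on a compact HKT-manifold, such that
\[
b\geq\varepsilon,\qquad db=k\,n\,d\log u,\qquad 0\leq k\leq\kappa.
\]
Assume that $\chi:=\frac nu\,Pu+b\,\Omega$ is semipositive. Then
\[
\max_M\lmin(\chi)\geq\frac\varepsilon{2n}.
\]
\end{proposition}

\pf Let $a=\theta+n\,d\log u$ and $S:=u^n\bar\Omega^n$. By \eqref{theta},
$\6S=a'\wedge S$. Hence Stokes' formula gives
\begin{equation}\label{stokes}
\int_M(\6\eta+a'\wedge\eta)\wedge S=0\qquad\text{for all }\eta\in\Lambda^{2n-1,0}(M).
\end{equation}
By \eqref{Plog}, the form
\[
\psi:=\chi+\frac1n\,a'\wedge a''=-\6a''+b\,\Omega
\]
satisfies $\psi\geq\chi\geq0$. The HKT-condition gives
$\6\psi=\6b\wedge\Omega=k\,(a-\theta)'\wedge\Omega$. Consider the non-negative numbers
\[
m_j:=\int_M\psi^j\wedge\Omega^{n-j}\wedge S,\qquad
G_j:=\int_Ma'\wedge a''\wedge\psi^{j-1}\wedge\Omega^{n-j}\wedge S,
\]
and put $m_{-1}:=0$. For $1\leq j\leq n$, apply \eqref{stokes} to
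$\eta=a''\wedge\psi^{j-1}\wedge\Omega^{n-j}$. We obtain
\begin{multline}\label{parts}
m_j-G_j=\int_Mb\,\psi^{j-1}\wedge\Omega^{n-j+1}\wedge S\\
+(j-1)\int_Mk\,(a-\theta)'\wedge a''\wedge\psi^{j-2}\wedge\Omega^{n-j+1}\wedge S,
\end{multline}
where the last term is absent for $j=1$. The real part of $(a-\theta)'\wedge a''$ is
\[
\Big(a-\frac\theta2\Big)'\wedge\Big(a-\frac\theta2\Big)''-\frac14\,\theta'\wedge\theta''
\ \geq\ -\frac14\,\theta'\wedge\theta''.
\]
Taking real parts in \eqref{parts}, we find
$m_j-G_j\geq\varepsilon m_{j-1}-C_0\kappa\,m_{j-2}$. It follows by induction that
\begin{equation}\label{chain}
m_j\ \geq\ m_j-G_j\ \geq\ \frac\varepsilon2\,m_{j-1},\qquad 1\leq j\leq n.
\end{equation}
Indeed, $m_{j-1}\geq\frac\varepsilon2m_{j-2}$ implies
$C_0\kappa\,m_{j-2}\leq\frac{2C_0\kappa}\varepsilon m_{j-1}\leq\frac\varepsilon2m_{j-1}$.
Since $m_0>0$, all the numbers $m_0,\dots,m_n$ are positive.

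The square of $a'\wedge a''$ vanishes. Therefore
\[
\chi^n=\Big(\psi-\frac1n\,a'\wedge a''\Big)^n=\psi^n-a'\wedge a''\wedge\psi^{n-1},
\]
and $\int_M\chi^n\wedge S=m_n-G_n$. This is the step which dictates the exponent $1/n$.
On the other hand, in terms of eigenvalues one sees that
\[
\chi^n\leq n\,\lmin(\chi)\,\chi^{n-1}\wedge\Omega\leq n\,\lmin(\chi)\,\psi^{n-1}\wedge\Omega.
\]
Integrating against $S$ and using \eqref{chain}, we get
$\frac\varepsilon2m_{n-1}\leq n\max\lmin(\chi)\cdot m_{n-1}$.\epf

\section{A Monge--Amp\`ere equation with a large zero order term}\label{MA}

The HKT-condition is not used in this section. Given a constant $N$ and functions $u$, $h$,
put
\[
A(u,h):=Pu+(Nu-h)\,\Omega.
\]

\begin{theorem}\label{solve}
There is a constant $N\geq1$, depending only on $M$ and $\Omega$, with the following
property. For every $\delta>0$ and $h\in C^\infty(M)$, there is a unique
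$u\in C^\infty(M)$ such that
\begin{equation}\label{eq}
A(u,h)>0,\qquad A(u,h)^n=\delta^n\,\Omega^n.
\end{equation}
\end{theorem}

We prove Theorem \ref{solve} in Subsection \ref{cont}. We always assume that $N$ is so large
that $E:=P(1)+N\Omega\geq\Omega$. By \eqref{P},
\begin{equation}\label{A}
A(u,h)=-\Pi\Big(\nabla^2u+\frac2n\,\theta\cdot du\Big)+uE-h\,\Omega.
\end{equation}

\subsection{The maximum principle}

\begin{lemma}\label{mp}
Let $u$ solve \eqref{eq} with the data $(h,\delta)$.
\begin{description}
\item[(i)] We have $|u|\leq\delta+\sup|h|$. If $h>0$, then $u>0$.
\item[(ii)] If $\tilde u$ solves \eqref{eq} with data $\tilde h\geq h$,
$\tilde\delta\geq\delta$, then $\tilde u\geq u$.
\end{description}
\end{lemma}

\pf At a positive maximum of $u$, \eqref{A} gives $A\geq(u-h)\Omega$, so that
$u-h\leq\lmin(A)\leq\delta$. At a non-positive minimum, it gives $0<A\leq(u-h)\Omega$, so
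that $u>h$. This proves (i). At a positive maximum of $u-\tilde u$ we would have
$A(u,h)>A(\tilde u,\tilde h)>0$, and hence $\delta>\tilde\delta$. This proves (ii).\epf

\subsection{The second order estimate}

\begin{lemma}\label{C2}
Let $N$ be larger than a constant depending only on $M$ and $\Omega$. Then a smooth solution
of \eqref{eq} is bounded in $C^2$ in terms of $M$, $\Omega$, $N$, $\delta$ and $\|h\|_{C^2}$.
\end{lemma}

\pf We denote by $c,c_1,c_2$ constants depending only on $M$ and $\Omega$. The constants $C$ may
also depend on $N$, $\delta$, $\|h\|_{C^2}$. By Lemma \ref{mp}, $|u|\leq C$. Let $g$ be the
metric of $\Omega$, and
\[
\mu:=\max\{-\nabla^2u(v,v)\ :\ v\in TM,\ g(v,v)=1\}\geq0.
\]
We have $\nabla^2u\geq-\mu g$. The trace of the inequality $A>0$ bounds the trace of $\nabla^2u$
from above by $C(1+|du|)$. Therefore, everywhere on $M$,
\begin{equation}\label{hess}
|\nabla^2u|\leq c_1\mu+C(1+|du|).
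\end{equation}

Let $\mu$ be attained at $v\in T_xM$. Extend $v$ to a local vector field $V$ by Obata parallel
transport along the Obata geodesics starting at $x$. At $x$ we have $\nabla V=0$ and
$|\nabla^2V|\leq c$. The function
\[
-\nabla^2u(V,V)-\mu\,g(V,V)
\]
has a maximum at $x$, and $\mu\leq|\nabla^2u|$ at this point. The first and the second derivative
tests give, for all unit vectors $X\in T_xM$,
\[
|(\nabla_X\nabla^2u)(v,v)|\leq c\,|\nabla^2u|,\qquad
-(\nabla^2_{X,X}\nabla^2u)(v,v)\leq c\,|\nabla^2u|.
\]
Since $\nabla$ has no torsion, a change in the order of differentiation in $\nabla^3u$ or
$\nabla^4u$ produces only curvature terms, bounded by $c(|\nabla^2u|+|du|)$. Thus, at $x$,
\[
|\nabla^2_{v,v}du|\leq c\,(|\nabla^2u|+|du|),\qquad
-\nabla^2_{v,v}\nabla^2u\leq c\,(|\nabla^2u|+|du|)\,g.
\]
Now apply $\nabla^2_{v,v}$ to \eqref{A}, recalling that $\Pi$ is parallel and monotone. The only
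term which contains both $N$ and a second derivative of $u$ is
$N\,\nabla^2u(v,v)\,\Omega=-N\mu\,\Omega$. We obtain
\begin{equation}\label{upper}
\nabla^2_{v,v}A\leq\big(-N\mu+c_2|\nabla^2u|+C(1+|du|)\big)\,\Omega.
\end{equation}

Next, trivialize all bundles by parallel transport along the geodesic tangent to $v$, and
differentiate the equation $\log A^n=n\log\delta+\log\Omega^n$ twice. The left hand side is concave
in $A$, so that $\tr_A(\nabla^2_{v,v}A)\geq-c$. The inequality between the arithmetic and the
geometric means gives $\tr_A\Omega\geq n/\delta$. Therefore,
\[
\tr_A(\nabla^2_{v,v}A)\geq-C\tr_A\Omega.
\]
Comparing this with \eqref{upper} and \eqref{hess}, and dividing by $\tr_A\Omega$, we find
\[
(N-c_1c_2)\,\mu\leq C(1+\sup|du|).
\]
For $N\geq c_1c_2+1$, this and \eqref{hess} imply $\sup|\nabla^2u|\leq C(1+\sup|du|)$. It remains to
use the interpolation inequality $\sup|du|\leq\tau\sup|\nabla^2u|+C_\tau\sup|u|$ with a small
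$\tau$.\epf

\subsection{The continuity method}\label{cont}

\noindent{\bf Proof of Theorem \ref{solve}:} Uniqueness follows from Lemma \ref{mp} (ii). Consider
\eqref{eq} with $h$ replaced by $h_\tau:=\tau h-(1-\tau)\delta$, $\tau\in[0,1]$. For $\tau=0$, it has
the solution $u=0$. The linearized operator
\[
f\longmapsto\tr_A(Pf+Nf\,\Omega)
\]
is elliptic, and its zero order coefficient $\tr_AE$ is positive. By the maximum principle, it is an
isomorphism from $C^{2,\alpha}$ to $C^\alpha$. Hence the set of $\tau$ for which a smooth solution
exists is open.

By Lemma \ref{C2}, the eigenvalues of $A$ are bounded from above, uniformly in $\tau$. Their product is
$\delta^n$, so they are also bounded away from zero. Thus $\log(A^n/\Omega^n)=n\log\delta$ is a uniformly
elliptic equation for $-u$, concave in the real Hessian. The Evans--Krylov theorem
(\cite{GT}, Theorem 17.14) and the Schauder estimates give uniform bounds on all derivatives of $u$.
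Hence this set of $\tau$ is closed.\epf

\section{Plurisuperharmonic sections of $\K^{1/n}$}\label{proof}

We fix $N$ as in Theorem \ref{solve}.

\subsection{Almost degenerate forms}

\begin{proposition}\label{iter}
For any $0<\rho<1$ and $\delta>0$, there is a smooth function $u>0$ such that the form
\[
B:=Pu+\big(N(1-u^{-\rho})+\delta\big)\,u\,\Omega
\]
satisfies $0\leq\lmin(B)\leq\delta+2\delta u$ everywhere on $M$.
\end{proposition}

\pf Let $R(h)$ be the solution of \eqref{eq}. For a constant $t\geq1$, the function $tR(h)$ solves
\eqref{eq} with the data $(th,t\delta)$. By Lemma \ref{mp} (ii),
\begin{equation}\label{sub}
h_1\leq t\,h_2\quad\Longrightarrow\quad R(h_1)\leq t\,R(h_2)\qquad(t\geq1).
\end{equation}
Put $u_0:=1$ and $u_{i+1}:=R(Nu_i^{1-\rho})$. These functions are smooth and positive. By \eqref{sub},
\[
\sup|\log u_{i+2}-\log u_{i+1}|\leq(1-\rho)\sup|\log u_{i+1}-\log u_i|.
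\]
Hence $u_i$ converges uniformly to a positive continuous function. For large $i$, the function
$u:=u_{i+1}$ satisfies $N|u_i^{1-\rho}-u^{1-\rho}|\leq\delta u$. We have
\[
B=A(u,Nu_i^{1-\rho})+\big(Nu_i^{1-\rho}-Nu^{1-\rho}+\delta u\big)\,\Omega.
\]
The smallest eigenvalue of the first summand lies in $(0,\delta]$, and the coefficient in the second
lies in $[0,2\delta u]$.\epf

We need no estimate for the derivatives of $u_i$ which is uniform in $i$.

\subsection{Passing to the limit}\label{limit}

\begin{proposition}\label{approx}
Let $M$ be a compact HKT-manifold. Then there are smooth functions $w_j\geq1$ and $e_j\geq0$ such that
\[
Pw_j\geq-e_jw_j\,\Omega,\qquad\lim_{j\to\infty}\int_Me_jw_j\,\Vol=0,
\]
and the sequence $w_j$ is bounded in $L^p$ for each $1\leq p<\frac{2n}{2n-1}$.
\end{proposition}

\pf Given $0<\rho<1$, put
\[
\kappa:=N\rho,\qquad\varepsilon:=2\sqrt{C_0\kappa},\qquad\delta:=\frac\varepsilon{7n^2}.
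\]
We take $\rho$ so small that $\varepsilon<1$. Let $u$ and $B$ be given by Proposition \ref{iter}, and let
$m:=\min u$. We claim that
\begin{equation}\label{small}
N(1-m^{-\rho})<\varepsilon.
\end{equation}
Otherwise, $u>1$ and $N(1-u^{-\rho})\geq\varepsilon$ everywhere. Put
\[
b:=n\big(N(1-u^{-\rho})+\delta\big),\qquad k:=N\rho\,u^{-\rho}.
\]
Then $b\geq\varepsilon$, $db=k\,n\,d\log u$ and $0\leq k\leq\kappa$. The form $\chi$ of
Proposition \ref{key} is equal to $\frac nuB$, so that
\[
0\leq\lmin(\chi)\leq3n\delta<\frac\varepsilon{2n}
\]
everywhere. This contradicts Proposition \ref{key}, and \eqref{small} is proven.

Let $w:=u/m$, so that $\min w=1$. By \eqref{small},
\[
N(1-u^{-\rho})=N(1-w^{-\rho})+w^{-\rho}\,N(1-m^{-\rho})\leq N(1-w^{-\rho})+\varepsilon.
\]
Since $B\geq0$ and $P$ is linear, we obtain
\[
Pw\geq-e\,w\,\Omega,\qquad e:=N(1-w^{-\rho})+2\varepsilon.
\]
In particular, $\tr_\Omega Pw+n(N+2)\,w\geq0$. Thus $w$ is a positive supersolution of a linear elliptic
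equation with smooth coefficients which do not depend on $\rho$. The weak Harnack inequality
(\cite{GT}, Theorem 8.18), applied along a finite chain of balls, gives
\[
\|w\|_{L^p}\leq C_p\min w=C_p,\qquad1\leq p<\frac{4n}{4n-2}.
\]
Finally, $e\leq N\rho\log w+2\varepsilon$, and $\int w\log w$ is bounded because we may take $p>1$.
Therefore $\int ew\to0$ as $\rho\to0$.\epf

\noindent{\bf Proof of Theorem \ref{main}:} A subsequence of $w_j$ converges to a function $w\geq1$, weakly
in $L^p$ for all $1<p<\frac{2n}{2n-1}$. Since $P$ is linear and $e_jw_j\to0$ in $L^1$, we have $Pw\geq0$ in
the sense of distributions. This means that $w\cdot(\Omega^n)^{1/n}$ is plurisuperharmonic.\epf

\section{Applications and examples}\label{appl}

\subsection{The Chern scalar curvature}\label{scal}

We use the following facts about an arbitrary quaternionic Hermitian metric $g$ (\cite{FG}, Section 2).
Its Chern--Ricci form is $dI\theta_g$, and
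\begin{equation}\label{Scal}
\Scal_g=-2\tr_{\Omega_g}\6\theta_g''.
\end{equation}
The operator $\Delta_g:=\tr_{\Omega_g}\6\6_J$ is the Chern Laplacian. When $g$ is Gauduchon, the image of
$\Delta_g$ consists of all functions with zero integral (\cite{Ga}). Finally, $g$ is balanced if and only if
$\6(\Omega_g^{n-1}\wedge\bar\Omega_g^n)=0$.

\medskip

\noindent{\bf Proof of Theorem \ref{degree}:} Let $\Omega$ be an HKT-form, $w_j$, $e_j$ the functions of
Proposition \ref{approx}, and $a_j:=\theta+n\,d\log w_j$. By \eqref{Plog},
\[
-\6a_j''\ \geq\ \frac1n\,a_j'\wedge a_j''-n\,e_j\,\Omega.
\]
The forms $\theta$ and $\theta_g$ describe one connection in two trivializations, so $a_j=\theta_g+df_j$ for
a smooth function $f_j$. Applying $2\tr_{\Omega_g}$, we get
\[
\Scal_g-2\Delta_gf_j\ \geq\ \frac1n\,|\theta_g+df_j|^2_g-C\,e_j,
\]
with $C$ independent of $j$. We integrate against $\Vol_g$. The term $\Delta_gf_j$ disappears, and
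$\int e_j\leq\int e_jw_j\to0$. The minimum over $f$ is attained at the coclosed part of $\theta_g$.\epf

\noindent{\bf Proof of Corollary \ref{dich}:} Assume (i), and let $\Theta$ be a positive parallel section of
$\K$. Let $\Omega$ be an HKT-form, and define $f$ by $e^{(2n-1)f}\Omega^n=\Theta$. For $\Omega_g:=e^f\Omega$,
the form $\Omega_g^{n-1}\wedge\bar\Omega_g^n=\Omega^{n-1}\wedge\bar\Theta$ is $\6$-closed. This gives (ii).

A balanced metric is Gauduchon, and its total scalar curvature is proportional to
$\int dI\theta_g\wedge\omega_I^{2n-1}=0$. So (ii) implies (iii).

Assume (iii). By Theorem \ref{degree}, $\theta_g+df=0$ for some $f$. Then $e^f\Omega_g^n$ is parallel, which
gives (i).

Now suppose that (iii) fails, and let $g$ be Gauduchon. By \eqref{Scal},
\[
\Scal_{e^fg}=e^{-f}(\Scal_g-2n\,\Delta_gf).
\]
We can choose $f$ so that the expression in brackets equals the average of $\Scal_g$, which is positive.\epf

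\subsection{Non-unitary instanton bundles}

On an $SL(n,\H)$-manifold, Theorem \ref{main} is satisfied by a parallel section. It still gives information
about bundles on such a manifold.

Let $V$ be a quaternionic vector bundle of rank $r$ on $M$, with a quaternionic linear connection whose curvature
is of type $(1,1)$ for each induced complex structure $L$. Then $(V,L)$ is a holomorphic bundle on $(M,L)$ for
each $L$, so the total space of $V$ is hypercomplex. We do not assume that the connection preserves a metric.
An example is $TM$ with the Obata connection.

\begin{corollary}
Let $M$ be a compact HKT-manifold with holonomy in $SL(n,\H)$, and let $V$ be as above, with holonomy in
$SL(r,\H)$. Then the complement $V^\circ$ of the zero section carries a positive, locally integrable,
plurisuperharmonic function, homogeneous of degree $-\frac{2r}{n+r}$. For $V=TM$ the degree is $-1$.
\end{corollary}

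\pf Let $\pi:V^\circ\to M$ be the projection, and $Y$ the quotient of $V^\circ$ by $v\mapsto2v$. Choose a
quaternionic Hermitian metric on $V$. The form $\6\6_J\log|v|^2$ descends to $Y$ and is positive along the fibers.
Adding a large multiple of $\pi^*\Omega$, we see that $Y$ is a compact HKT-manifold of quaternionic dimension $n+r$.

The parallel complex volume forms of $M$ and $V$ define a real holomorphic volume form $\Theta$ on $V^\circ$. It is
parallel, because its connection form is real and has zero $(0,1)$-part. A dilation by $t>0$ multiplies $\Theta$
by $t^{2r}$.

The dilations act on $Y$ through a circle of hypercomplex automorphisms. Average the section given by
Theorem \ref{main} over this circle, and write the result as $F\cdot\Theta^{1/(n+r)}$. Then $F$ is the required
function.\epf

\subsection{Hopf manifolds}\label{hopf}

\begin{example}
{\it The exponent is optimal.} Let $M$ be the quotient of $\H^n\setminus0$ by $q\mapsto2q$, with the HKT-form
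$\6\6_J\log|q|^2$. Let $\Theta$ be the constant positive $(2n,0)$-form on $\H^n$. Suppose that $\K^t$, $t>0$, has a
non-zero, non-negative plurisuperharmonic section. The compact group $Sp(n)\times S^1$ acts on $M$ transitively by
automorphisms. Averaging, we find that the invariant section $|q|^{-2nt}\,\Theta^t$ is plurisuperharmonic. Then
$|q|^{-2nt}$ is superharmonic on a punctured quaternionic line $\R^4\setminus0$. This forces $2nt\leq2$.
\end{example}

\begin{example}
{\it Singularities are necessary.} Let $\ell>1$, and let $M$ be the quotient of $\H^2\setminus0$ by
$(q_1,q_2)\mapsto(2q_1,2^\ell q_2)$. Define a function $\tau$ by
\[
e^{-\tau}|q_1|^2+e^{-\ell\tau}|q_2|^2=1.
\]
This is the potential of the transversal weighted Fubini--Study metric. Its complex Hessian is semipositive, with
kernel of complex dimension one. Hence $\6\6_J\tau>0$, and $M$ is an HKT-manifold.

Sections of $\K^{1/2}$ correspond to functions satisfying $F(2q_1,2^\ell q_2)=2^{-1-\ell}F(q_1,q_2)$. Suppose that $F$
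is positive, plurisuperharmonic and of class $C^2$. Then $F(q_1,0)$ is a positive superharmonic function on
$\R^4\setminus0$ which decays at infinity faster than $|q_1|^{-2}$. This contradicts the minimum principle. On the
other hand, $F=|q_1|^{-1}|q_2|^{-1}$ is a section as in Theorem \ref{main}: it is the geometric mean of two positive
plurisuperharmonic functions.
\end{example}

\end{document}
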